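\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathtt{data}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\title[Sharp ranges for mixed double phase functionals]{Sharp regularity ranges for mixed local and nonlocal double phase functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mixed local and nonlocal functionals, Double phase, Local boundedness, H\"older continuity, Harnack's inequality, Counterexamples}

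\begin{document}

\begin{abstract}
We find the exact ranges of exponents in which the De Giorgi--Nash--Moser theory holds for minimizers of functionals of the type
\[ v\mapsto\int_{\Rn}\int_{\Rn}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\int_\Omega a(x)|Dv|^q\,dx, \]
with $0<s<1<p\le q$ and $0\le a\in C^{0,\alpha}$. Minimizers are locally bounded if $(n-1-sp)q\le(n-1+\alpha)p$. Bounded minimizers satisfy Harnack's inequality if $q\le sp+\alpha+\gamma_0(q-p)$, where $\gamma_0=(sp-n)_+/(p-1)$. When $sp>n$, minimizers are of class $C^{0,\gamma_0}$ for every $q$. Whenever one of the two inequalities fails, we construct a counterexample to the corresponding conclusion.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with minimizers of the functional
\begin{equation}\label{eq:E0}
\E_0(v;\Omega)\coloneqq\iint_{\mathcal C_\Omega}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}\,dxdy+\int_\Omega a(x)|Dv|^q\,dx
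\end{equation}
and of its variants with measurable coefficients. Here $\Omega\subset\Rn$, $n\ge2$, is a bounded domain, $\mathcal C_\Omega\coloneqq(\Omega\times\Rn)\cup(\Rn\times\Omega)$, the coefficient $a$ is bounded and nonnegative, and
\begin{equation}\label{eq:spq}
0<s<1<p\le q .
\end{equation}
The local term dominates at small scales where $a>0$ and is absent where $a=0$. The question is how large $q$ can be before this transition destroys regularity.

For $a\equiv0$, local boundedness, H\"older continuity and Harnack's inequality are due to Di Castro, Kuusi and Palatucci \cite{DKP14,DKP16}, and Cozzi \cite{C} extended them to fractional De Giorgi classes. Mixed problems with $a\equiv1$ are treated in \cite{DM,GK}, local double phase problems in \cite{BCM,CM}, and nonlocal double phase problems in \cite{BOS,FZ}. The regularity theory for \eqref{eq:E0} was developed by Byun, Lee and Song \cite{BLS}. They proved the following.
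\begin{itemize}
\item Minimizers are locally bounded if $(n-sp)q\le np$.
\item If $a\in C^{0,\alpha}$, $sp\le n$ and $q\le sp+\alpha$, then bounded minimizers are H\"older continuous and satisfy Harnack's inequality.
\item If $a\in C^{0,\alpha}$ and $sp>n$, then Harnack's inequality holds provided
\begin{equation}\label{eq:BLS}
q\le sp+\alpha+\frac{sp-n}{p}\,(q-p).
\end{equation}
\end{itemize}
They describe their assumptions as possibly sharp, and the bound $(n-sp)q\le np$ remains a standing assumption in the recent work \cite{FZ} on the nonlocal problem.

For local functionals, two conditions of this kind have been improved. Hirsch and Sch\"affner \cite{HS} proved local boundedness under $(p,q)$-growth when $\frac1p-\frac1q\le\frac1{n-1}$, which is optimal by the anisotropic examples of Giaquinta and Marcellini \cite{Gia,Mar}. For the local double phase functional with $p>n$, H\"ast\"o and Ok \cite{HO} proved density of smooth functions and $C^{0,(p-n)/(p-1)}$-regularity when $q-p\le\alpha\frac{p-1}{n-1}$. This is the threshold for the Lavrentiev gap found in \cite{BDS}. For \eqref{eq:E0}, Balci \cite{Bal} gave examples of a Lavrentiev gap when condition \eqref{eq:H} below fails, and suggested that threshold as a possible bound for regularity.

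In this paper we determine the optimal range for each of the three properties, endpoints included. The first and third conditions of \cite{BLS} are not optimal, while the second one is. In particular, the threshold for boundedness depends on $\alpha$.

For boundedness we use cut-off functions adapted to good spheres, an idea of Bella and Sch\"affner \cite{BS} that is also the basis of \cite{HS}. The new point is a weighted inequality on spheres, which uses both phases and yields the gain in $\alpha$ (Lemma~\ref{lem:cut}). For $sp>n$ we show that the energy in a set is bounded by the first power of the oscillation (Lemma~\ref{lem:flux}). Combining such a bound with Morrey's inequality is the mechanism of \cite[Section~5]{HO}. Our proof of the bound needs neither an Euler--Lagrange equation nor a restriction on $q$. The expansion of positivity follows \cite{BLS,C}. In the counterexamples, $\{a>0\}$ consists of thin tubes, of two cones as in \cite{ELM,Z}, or of a chain of double cones.

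\subsection{Assumptions and main results}
Our positive results hold for
\[
\E(v;\Omega)\coloneqq\iint_{\mathcal C_\Omega}|v(x)-v(y)|^pK(x,y)\,dxdy+\int_\Omega a(x)F(x,Dv)\,dx,
\]
where $K$ is measurable and symmetric, $F$ is a Carath\'eodory function, and for some $\Lambda\ge1$
\begin{equation}\label{eq:KF}
\Lambda^{-1}\le|x-y|^{n+sp}K(x,y)\le\Lambda,\qquad\Lambda^{-1}|\xi|^q\le F(x,\xi)\le\Lambda|\xi|^q .
\end{equation}
The measurable coefficient $a$ satisfies, for some $\alpha\ge0$ and $L\ge1$,
\begin{equation}\label{eq:a}
0\le a(x)\le L,\qquad a(x)\le L\big(a(y)+|x-y|^\alpha\big)\qquad(x,y\in\Omega).
\end{equation}
This class of weights comes from \cite{BCDM}. For $\alpha=0$ it consists of all bounded nonnegative functions, and for $0<\alpha\le1$ it contains all nonnegative $C^{0,\alpha}$ functions. We assume \eqref{eq:spq}, \eqref{eq:KF} and \eqref{eq:a} throughout.

To give a meaning to $Dv$, fix any open set $U\subset\Omega$ outside of which $a$ vanishes. For continuous $a$ the natural choice is $U=\{a>0\}$. Integrals containing $a$ are taken over $U$. Let $\mathcal A(\Omega)$ be the set of measurable $v:\Rn\to\R$ with $v|_\Omega\in L^p(\Omega)$, $v|_U\in W^{1,1}_\loc(U)$ and $\E_0(v;\Omega)<\infty$.

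\begin{definition}
A function $u\in\mathcal A(\Omega)$ is a \emph{minimizer} if $\E(u;\Omega)\le\E(v;\Omega)$ for all $v\in\mathcal A(\Omega)$ that agree with $u$ a.e.\ outside $\Omega$.
\end{definition}

\begin{theorem}[Local boundedness]\label{thm:bdd}
Every minimizer is locally bounded in $\Omega$, provided
\begin{equation}\label{eq:B}
(n-1-sp)\,q\le(n-1+\alpha)\,p .
\end{equation}
\end{theorem}

There is thus no restriction on $q$ when $sp\ge n-1$. The next two theorems involve the exponent
\[
\gamma_0\coloneqq\frac{(sp-n)_+}{p-1}.
\]
For an open set $\Omega'\Subset\Omega$ we write
\[
\data(\Omega')\coloneqq
\begin{cases}
n,s,p,q,\Lambda,\alpha,L,\|u\|_{L^\infty(\Omega')}&\text{if }sp\le n,\\
n,s,p,q,\Lambda,\alpha,L,\E_0(u;\Omega),\dist(\Omega',\partial\Omega)&\text{if }sp>n.
\end{cases}
\]

\begin{theorem}[H\"older continuity]\label{thm:hol}
Let $u$ be a minimizer and let $\Omega'\Subset\Omega$ be open.
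\begin{enumerate}
\item[(i)] If $sp>n$, then, for any $q\ge p$, we have $\osc_{B_r}u\le c\,r^{\gamma_0}$ for all balls $B_r\subset\Omega'$, where $c=c(\data(\Omega'))$. In particular $u\in C^{0,\gamma_0}_\loc(\Omega)$.
\item[(ii)] If $sp\le n$, $q\le sp+\alpha$ and $u\in L^\infty(\Omega')$, then $u\in C^{0,\gamma}_\loc(\Omega')$ for some $\gamma=\gamma(\data(\Omega'))>0$.
\end{enumerate}
\end{theorem}

We use the tail
\[
\tail(v;x_0,R)\coloneqq\int_{\Rn\setminus B_R(x_0)}\frac{|v(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy .
\]
We say that $u$ has the \emph{Harnack property} in $\Omega'$ if there is a constant $c\ge1$ such that
\begin{equation}\label{eq:har}
\sup_{B_R(x_0)}v\le c\inf_{B_R(x_0)}v+c\big[R^{sp}\tail(v_-;x_0,16R)\big]^{\frac1{p-1}}
\end{equation}
for every ball $B_{16R}(x_0)\subset\Omega'$ with $R\le1$ and every function $v=\pm u+k$, $k\in\R$, that is nonnegative in $B_{16R}(x_0)$.

\begin{theorem}[Harnack's inequality]\label{thm:har}
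Suppose that
\begin{equation}\label{eq:H}
q\le sp+\alpha+\gamma_0\,(q-p).
\end{equation}
Then a minimizer that is bounded in an open set $\Omega'\Subset\Omega$ has the Harnack property in $\Omega'$, with $c=c(\data(\Omega'))$.
\end{theorem}

For $sp\le n$ and $a\in C^{0,\alpha}$, Theorems~\ref{thm:hol}(ii) and~\ref{thm:har} are the results of \cite{BLS}. We include that case because the same proof covers it, for all $\alpha\ge0$. For $sp>n$, condition \eqref{eq:H} replaces the denominator $p$ in \eqref{eq:BLS} by $p-1$. Our constant then depends on the energy in $\Omega$, while the one in \cite{BLS} depends on a local seminorm.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\ge2$, $\alpha\ge0$ and assume \eqref{eq:spq}. In each of the following cases there are a bounded Lipschitz domain $\Omega$, a point $x_0\in\Omega$, a continuous coefficient $a$ satisfying \eqref{eq:a}, and a minimizer $u$ of $\E_0$, with $U=\{a>0\}$, that behaves as stated. If $0<\alpha\le1$, then $a\in C^{0,\alpha}(\overline\Omega)$.
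\begin{enumerate}
\item[(i)] If \eqref{eq:B} fails, then $u\ge0$ in $\Rn$ and $u$ is unbounded in every neighborhood of $x_0$.
\item[(ii)] If \eqref{eq:H} fails and $sp<n$, then $u\in L^\infty(\Rn)$ and $u$ is essentially discontinuous at $x_0$.
\item[(iii)] If \eqref{eq:H} fails and $sp\ge n$, then $u\in L^\infty(\Rn)$ and $u$ is not $C^{0,\beta}$ near $x_0$ for any $\beta>\gamma_0$.
\end{enumerate}
In all three cases $u$ fails to have the Harnack property in every neighborhood of $x_0$.
\end{theorem}

\begin{remark}
For given $n,s,p,q,\alpha$, the four theorems give the following equivalences. Here ``all minimizers'' refers to all functionals of the above class.
\begin{itemize}
\item All minimizers are locally bounded if and only if \eqref{eq:B} holds.
\item All minimizers are locally H\"older continuous if and only if $sp>n$, or both \eqref{eq:B} and \eqref{eq:H} hold.
\item All minimizers have the Harnack property locally if and only if \eqref{eq:B} and \eqref{eq:H} hold.
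\end{itemize}
\end{remark}

\begin{remark}
The boundedness hypothesis in the H\"older and Harnack theorems of \cite{BLS} is superfluous exactly when $n\le4$. Indeed, let $\alpha\le1$ and $q\le sp+\alpha$. Condition \eqref{eq:B} reads $(n-1)(q-p)\le p(sq+\alpha)$, so for $n\le4$ it suffices to check it when $n=4$, $sp<3$ and $q=sp+\alpha$. The quantity $(3+\alpha)p-(3-sp)(sp+\alpha)$ is affine in $\alpha$. It is positive at $\alpha=0$ and equals $(sp-1)^2+4(p-1)>0$ at $\alpha=1$. For $n\ge5$, \eqref{eq:B} fails if $\alpha=1$, $q=sp+1$ and $s,p$ are close to $1$.
\end{remark}

Section~\ref{sec:2} fixes notation and recalls standard tools. Theorem~\ref{thm:bdd} is proved in Section~\ref{sec:3}. Section~\ref{sec:4} contains the expansion of positivity, and Section~\ref{sec:5} the proofs of Theorems~\ref{thm:hol} and~\ref{thm:har}. The counterexamples are constructed in Section~\ref{sec:6}.

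\section{Preliminaries}\label{sec:2}
The letter $c\ge1$ denotes a constant that may change from line to line. Suprema, infima and oscillations of Sobolev functions are essential ones. We write $v_\pm=\max\{\pm v,0\}$ and $p'=p/(p-1)$, and we omit the centers of balls and tails when they are clear. We abbreviate
\[
\Delta v\coloneqq v(x)-v(y),\qquad d\mu\coloneqq\frac{dxdy}{|x-y|^{n+sp}},\qquad[v]_E^p\coloneqq\iint_{E\times E}|\Delta v|^p\,d\mu,
\]
and $\|v\|^p_{W^{s,p}(E)}\coloneqq[v]_E^p+\|v\|_{L^p(E)}^p$. If $v\in\mathcal A(\Omega)$, then $\int_{\Rn}|\Delta v|^p|x-y|^{-n-sp}dy<\infty$ for some $x\in\Omega$. Hence all tails of $v$ are finite.

If $u$ is a minimizer, then $\pm u+k$ minimizes a functional with the same $a$ and $\Lambda$. Likewise $u(x_0+R\,\cdot)$ minimizes a functional with the same $\Lambda$ and with coefficient $R^{sp-q}a(x_0+R\,\cdot)$.

Put $\kappa\coloneqq n/(n-s)>1$. The Sobolev inequalities (see \cite{DPV} for the fractional ones) give
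\begin{equation}\label{eq:sob}
\begin{aligned}
\Big(r^{-n}\int_{B_r}|f|^{\kappa p}dx\Big)^{1/\kappa}&\le c\,r^{-n}\Big(r^{sp}[f]_{B_r}^p+\int_{B_r}|f|^p\,dx\Big),\\
\Big(r^{-n}\int_{B_r}|f|^{\kappa q}dx\Big)^{1/\kappa}&\le c\,r^{-n}\int_{B_r}\big(r^q|Df|^q+|f|^q\big)\,dx ,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:mor}
\Big(\osc_{B_r}f\Big)^p\le c\,r^{sp-n}[f]_{B_r}^p\qquad\text{if }sp>n .
\end{equation}

\subsection{Useful lemmas}
The next two statements are contained in \cite[Lemmas~6.1 and~7.1]{Giu}.

\begin{lemma}\label{lem:hole}
Let $\Phi:[\rho,\sigma]\to[0,\infty)$ be nondecreasing and let $c_0,A,N\ge0$. Suppose that
\[
\Phi(\rho')\le c_0\big(\Phi(\sigma')-\Phi(\rho')\big)+A(\sigma'-\rho')^{-N}\qquad\text{for }\rho\le\rho'<\sigma'\le\sigma .
\]
Then $\Phi(\rho)\le c(c_0,N)A(\sigma-\rho)^{-N}$.
\end{lemma}

\begin{lemma}\label{lem:it}
Let $Y_j\ge0$ satisfy $Y_{j+1}\le b_1b_2^jY_j^{1+\beta}$, where $b_1,\beta>0$ and $b_2>1$. If $Y_0\le b_1^{-1/\beta}b_2^{-1/\beta^2}$, then $Y_j\to0$.
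\end{lemma}

The last lemma is a standard chaining argument, needed only for the counterexamples.

\begin{lemma}\label{lem:chain}
Let $V\subset\Rn$ be open and convex, with $\diam V\le\ell$ and $B_{2\tau\ell}(x_*)\subset V$. Put $d_V\coloneqq\dist(\cdot,\Rn\setminus V)$. Let $f\in W^{1,q}_\loc(V)$ with $e\coloneqq\int_Vd_V^\alpha|Df|^q\,dx<\infty$, and let $m$ be a median of $f$ on $B_{\tau\ell}(x_*)$.
\begin{enumerate}
\item[(a)] If $q>n+\alpha$, then $(\osc_Vf)^q\le c\,\ell^{q-n-\alpha}e$ with $c=c(n,q,\alpha,\tau)$.
\item[(b)] If $\beta>\max\{0,n+\alpha-q\}$ and $h>0$, then $\{|f-m|>h\}$ is covered, up to a null set, by countably many balls whose radii satisfy $\sum_ir_i^\beta\le c\,h^{-q}e$, with $c=c(n,q,\alpha,\beta,\tau,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in V$ be a Lebesgue point of $f$. Put $\ell_i=2^{-i}\ell$ and $B^i=x+2^{-i}(B_{\tau\ell}(x_*)-x)$. By convexity, the convex hull of $B^i\cup B^{i+1}$ lies in $V\cap B_{\ell_i}(x)$, and $d_V\ge\tau\ell_{i+1}$ on it. We use Poincar\'e's inequality on these hulls to compare the averages of $f$ over consecutive balls, and on $B^0$ to compare the first average with $m$. This gives
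\[
|f(x)-m|\le c\sum_{i\ge0}\Big(\ell_i^{\,q-n-\alpha}\int_{V\cap B_{\ell_i}(x)}d_V^\alpha|Df|^q\,dy\Big)^{1/q},
\]
and (a) follows. In (b), the series $\sum_i\ell_i^{(q-n-\alpha+\beta)/q}$ converges. So $|f(x)-m|>h$ forces $h^q\ell_i^\beta\le c\int_{V\cap B_{\ell_i}(x)}d_V^\alpha|Df|^q\,dy$ for some $i$. Vitali's covering lemma concludes the proof.
\end{proof}

\section{Caccioppoli estimates and local boundedness}\label{sec:3}
A \emph{cut-off function} for concentric balls $B_\rho\subset B_\sigma$ is a Lipschitz function $\eta$ with $0\le\eta\le1$, $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{(\rho+\sigma)/2}$ and $|D\eta|\le4/(\sigma-\rho)$. Given a minimizer $u$ and $k\in\R$, let $w=(u-k)_\pm$ and $\bar w=(u-k)_\mp$, and define
\[
\Phi_w(t)\coloneqq[w]_{B_t}^p+\int_{B_t}a|Dw|^q\,dx+\iint_{B_t\times\Rn}w(x)\bar w(y)^{p-1}\,d\mu .
\]
This is at most $2\E_0(u;\Omega)$ when $B_t\subset\Omega$. We need the Caccioppoli estimate of \cite{BLS,C} in a form that keeps the cut-off function.

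\begin{lemma}\label{lem:cacc}
Let $u$ be a minimizer, $w=(u-k)_\pm$, and let $\eta$ be a cut-off function for $B_\rho\subset B_\sigma\Subset\Omega$. Then, with $c=c(n,s,p,q,\Lambda)$,
\[
\Phi_w(\rho)\le c\big(\Phi_w(\sigma)-\Phi_w(\rho)\big)+c\int_{B_\sigma}aw^q|D\eta|^q\,dx+c\Big(\frac\sigma{\sigma-\rho}\Big)^{n+p}\int_{B_\sigma}\Big(\frac{w^p}{\sigma^{sp}}+w\tail(w;\sigma)\Big)dx .
\]
\end{lemma}

\begin{proof}
We may assume that $w=u_+$, that the balls are centered at $0$, and that the right-hand side is finite. Let $v=u-\eta w$ and $I(x,y)=|\Delta v|^p-|\Delta u|^p$. The function $I$ is symmetric. It vanishes if $u(x),u(y)\le0$ or if $x,y\notin B_\sigma$.

If $u(x)>0\ge u(y)$, then
\[
I=\big((1-\eta(x))w(x)+\bar w(y)\big)^p-\big(w(x)+\bar w(y)\big)^p\le0 .
\]
If in addition $x\in B_\rho$, then $I\le-\frac12|\Delta w|^p-\frac12w(x)\bar w(y)^{p-1}$.

If $u(x),u(y)>0$, then
\[
I\le\begin{cases}
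-|\Delta w|^p&\text{for }x,y\in B_\rho,\\
c|\Delta w|^p+c\,w(y)^p|\Delta\eta|^p&\text{for }x,y\in B_\sigma,\\
p\,\eta(x)w(x)w(y)^{p-1}&\text{for }x\in B_\sigma,\ y\notin B_\sigma .
\end{cases}
\]
The second line follows from $\Delta v=(1-\eta(x))\Delta w-w(y)\Delta\eta$. The third follows from convexity, since there $\Delta v=\Delta u-\eta(x)w(x)\ge-w(y)$. In the third case we also have $|x-y|\ge\frac{\sigma-\rho}{2\sigma}|y|$ whenever $\eta(x)\ne0$.

Finally, $Dv=Du$ a.e.\ in $U\cap\{u\le0\}$ and $Dv=(1-\eta)Dw-wD\eta$ a.e.\ in $U\cap\{u>0\}$. Hence $F(x,Dv)-F(x,Du)$ is at most $-\Lambda^{-1}|Dw|^q$ in $B_\rho$, and at most $c|Dw|^q+cw^q|D\eta|^q$ in $B_\sigma\setminus B_\rho$. These bounds show that $v\in\mathcal A(\Omega)$. Inserting them into $\E(v;\Omega)-\E(u;\Omega)\ge0$ gives the claim.
\end{proof}

The next lemma is the only place where \eqref{eq:B} is used.

\begin{lemma}\label{lem:cut}
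Assume \eqref{eq:B}. Let $B_1\Subset\Omega$, $\frac12\le\rho<\sigma\le1$ and $w\in\mathcal A(\Omega)$. There is a cut-off function $\eta$ for $B_\rho\subset B_\sigma$ such that, with $c=c(n,s,p,q,\alpha,L)$,
\[
\int_{B_\sigma}a|w|^q|D\eta|^q\,dx\le c\int_{B_\sigma\setminus B_\rho}a|Dw|^q\,dx+\frac{c\,\|w\|^q_{W^{s,p}(B_\sigma)}}{(\sigma-\rho)^{q+\alpha+q/p}} .
\]
\end{lemma}

\begin{proof}
Let the balls be centered at $0$. Put $h=\sigma-\rho$, $S_t=\partial B_t$ and
\[
m\coloneqq\max\Big\{p,\frac{(n-1)q}{n-1+\alpha}\Big\}\in[p,q].
\]

\emph{Step 1: Slicing.} For $x,y\in S_t$ with $\rho<t<\sigma$, the set $B_\sigma\cap B_{|x-y|}(x)$ has measure at least $|x-y|^n/c$. Its points $z$ satisfy $|z-x|,|z-y|\le2|x-y|$. We average $|\Delta w|^p\le c|w(x)-w(z)|^p+c|w(y)-w(z)|^p$ over this set. By symmetry and the bound $\int_{S_t\setminus B_\delta(x)}|x-y|^{1-2n-sp}\,dS_y\le c\,\delta^{-n-sp}$, we obtain
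\[
\int_{S_t}\int_{S_t}\frac{|\Delta w|^p}{|x-y|^{n-1+sp}}\,dS_y\,dS_x\le c\int_{S_t}\int_{B_\sigma}\frac{|w(x)-w(z)|^p}{|x-z|^{n+sp}}\,dz\,dS_x .
\]
By \eqref{eq:B} we have $(n-1-sp)m\le(n-1)p$. So $W^{s,p}(S_t)$ embeds into $L^m(S_t)$, uniformly for $t\in[\frac12,1]$. Integration in $t$ gives
\[
\int_\rho^\sigma\|w\|^p_{L^m(S_t)}\,dt\le c\|w\|^p_{W^{s,p}(B_\sigma)} .
\]
Hence there is a set $E\subset(\rho,\rho+h/2)$ with $|E|\ge h/4$ such that
\begin{equation}\label{eq:good}
\|w\|_{L^m(S_t)}\le c\,h^{-1/p}\|w\|_{W^{s,p}(B_\sigma)}\qquad(t\in E).
\end{equation}

\emph{Step 2: A weighted inequality on spheres.} We claim that, for a.e.\ $t\in(\rho,\sigma)$,
\begin{equation}\label{eq:sphere}
\int_{S_t}a|w|^q\,dS\le c\,h^q\int_{S_t}a|Dw|^q\,dS+c\,h^{-\alpha}\|w\|^q_{L^m(S_t)} .
\end{equation}
If $\alpha=0$, then $m=q$ and this is clear. Let $\alpha>0$. For $x\in B_\sigma$ with $a(x)>0$ put
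\[
r(x)\coloneqq\frac h4\Big(\frac{a(x)}{2L}\Big)^{1/\alpha}\le\frac18 .
\]
By \eqref{eq:a}, we have $a(x)/(2L)\le a\le2La(x)$ in $\Omega\cap B_{2r(x)}(x)$. Thus $\{a>0\}$ is open and $w\in W^{1,q}_\loc(\{a>0\})$. For a.e.\ $t$, the restriction of $w$ to $S_t\cap\{a>0\}$ is then locally in $W^{1,q}$, with tangential gradient bounded by $|Dw|$.

Fix such a $t$. Let $x\in S_t\cap\{a>0\}$, $r=r(x)$ and $\Gamma=S_t\cap B_r(x)$. The inequalities of Poincar\'e and H\"older on the cap $\Gamma$ give
\[
\int_\Gamma|w|^q\,dS\le c\,r^q\int_\Gamma|Dw|^q\,dS+c\,r^{-(n-1)(q/m-1)}\|w\|^q_{L^m(\Gamma)} .
\]
Now $(n-1)(q/m-1)\le\alpha$ and $a(x)r^{-\alpha}=2L(4/h)^\alpha$. Multiplying by $a(x)$, we get \eqref{eq:sphere} with $\Gamma$ in place of $S_t$. By Besicovitch's theorem, countably many of these caps cover $S_t\cap\{a>0\}$ with overlap at most $c(n)$. Since $q\ge m$, summing over them proves \eqref{eq:sphere}.

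\emph{Step 3: The cut-off function.} Let $\eta(x)=|E\cap(|x|,\infty)|/|E|$. Then $|D\eta(x)|\le4h^{-1}\mathbf 1_E(|x|)$ a.e. It remains to integrate \eqref{eq:sphere} over $E$ and use \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
After rescaling, which changes only $L$, we may assume $B_1\Subset\Omega$. It suffices to bound $u$ from above in $B_{1/2}$. For $k\ge1$ and $j\ge0$ put
\[
\rho_j=\tfrac12(1+2^{-j}),\qquad w_j=\big(u-k-1+2^{-j}\big)_+,\qquad Y_j=\|w_j\|^p_{W^{s,p}(B_{\rho_j})} .
\]
The sequence $Y_j$ is nonincreasing. By dominated convergence, $Y_0\to0$ as $k\to\infty$. Also, $\tail(w_j;\sigma)\le\tail(u;\frac12)$ for $\sigma\ge\frac12$. Below, $c$ and $b>1$ are independent of $j$ and $k$.

Let first $q>p$. We apply Lemma~\ref{lem:cacc} to $w_{j+1}$ and to all pairs of radii in $[\rho_{j+1},\rho_j]$, with the cut-off function of Lemma~\ref{lem:cut}. The first term on the right in Lemma~\ref{lem:cut} is bounded by a multiple of the increment of $\Phi_{w_{j+1}}$. So Lemma~\ref{lem:hole} yields
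\[
Y_{j+1}\le c\,b^j\Big(Y_j^{q/p}+\int_{B_{\rho_j}}(w_{j+1}^p+w_{j+1})\,dx\Big).
\]
If $q=p$, then $aw^q\le Lw^p$, and any cut-off function gives this estimate without the term $Y_j^{q/p}$.

On $\{w_{j+1}>0\}$ we have $w_j\ge2^{-j-1}$, so $w_{j+1}^p+w_{j+1}\le c\,2^{j\kappa p}w_j^{\kappa p}$. By \eqref{eq:sob}, the last integral is at most $c\,2^{j\kappa p}Y_j^\kappa$. Therefore, if $Y_0\le1$, we have $Y_{j+1}\le c\,b^jY_j^{1+\beta}$ with some $\beta>0$ and a larger $b$. For $k$ large, Lemma~\ref{lem:it} gives $Y_j\to0$. Thus $u\le k+1$ in $B_{1/2}$.
\end{proof}

\section{Expansion of positivity}\label{sec:4}
For a ball $B=B_r\Subset\Omega$ let $a_B^-\coloneqq\inf_Ba$ and, as in \cite{BLS},
\[
G_B(t)\coloneqq\frac{t^p}{r^{sp}}+a_B^-\frac{t^q}{r^q}.
\]
Given $t>0$ and $A\ge1$, we call $w=(u-k)_\pm$ \emph{$(t,A)$-controlled in $B$} if
\begin{equation}\label{eq:ctrl}
w\le At\ \text{ and }\ aw^q\le Ar^qG_B(t)\ \text{ a.e.\ in }B,\qquad t\tail(w;r)\le A\,G_B(t).
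\end{equation}
The constants in the next lemma do not depend on $a$, which will matter in Section~\ref{sec:6}.

\begin{lemma}\label{lem:DG}
Let $u$ be a minimizer and let $w=(u-k)_\pm$ be $(t,A)$-controlled in $B=B_r$. There are $c\ge1$ and $\nu_0\in(0,1)$, depending only on $n,s,p,q,\Lambda,A$, such that the following hold.
\begin{enumerate}
\item[(a)] For $r/2\le\rho<\sigma\le r$ we have $\Phi_w(\rho)\le c\big(\frac r{\sigma-\rho}\big)^{n+q}G_B(t)\,|B_\sigma\cap\{w>0\}|$.
\item[(b)] If $|B\cap\{w>0\}|\le\nu_0|B|$, then $w\le t$ in $B_{r/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tail(w;r/2)\le\tail(w;r)+c\,t^{p-1}r^{-sp}$. Hence (a) follows from Lemmas~\ref{lem:cacc} and~\ref{lem:hole}.

For (b), put $w_j=(w-(1-2^{-j})t)_+$, $\rho_j=\frac r2(1+2^{-j})$ and $Y_j=|B_{\rho_j}\cap\{w_j>0\}|/|B|$. Each $w_j$ satisfies \eqref{eq:ctrl}, and $w_j\ge2^{-j-1}t$ on $\{w_{j+1}>0\}$. Apply \eqref{eq:sob} to $w_j$ in $B_{\rho_{j+1}}$. Multiply the two inequalities by $r^{-sp}$ and $a_B^-r^{-q}$ respectively, omitting the second one if $a_B^-=0$, and add them. By (a),
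\[
2^{-(j+1)q}\,G_B(t)\,Y_{j+1}^{1/\kappa}\le c\,2^{j(n+q)}G_B(t)\,Y_j .
\]
If $Y_0$ is small, then $Y_j\to0$ by Lemma~\ref{lem:it}, and (b) follows.
\end{proof}

In the rest of this section we assume \eqref{eq:H}. We fix a ball $B_*\Subset\Omega$ of radius at most $16$ and a minimizer $u$ such that, for some $H\ge1$,
\begin{equation}\label{eq:osc}
\osc_{B_r}u\le Hr^{\gamma_0}\qquad\text{for all balls }B_r\subset B_* .
\end{equation}
Constants may depend on $n,s,p,q,\Lambda,\alpha,L,H$. Let $B=B_r\subset B_*$. For $0\le t\le Hr^{\gamma_0}$, condition \eqref{eq:H} gives $r^\alpha t^{q-p}\le c\,r^{q-sp}$. Since $a\le L(a_B^-+(2r)^\alpha)$ in $B$, we conclude that
\begin{equation}\label{eq:freeze}
a(x)\,t^q\le c\,r^qG_B(t)\qquad\text{for }x\in B,\quad0\le t\le Hr^{\gamma_0}.
\end{equation}

\begin{lemma}\label{lem:exp}
For every $\nu\in(0,1)$ there is $\delta=\delta(\nu)\in(0,1)$ with the following property. If $u\ge0$ in $B_{4r}\subset B_*$, $t>0$, and
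\[
|B_r\cap\{u\ge t\}|\ge\nu|B_r|,\qquad r^{sp}\tail(u_-;4r)\le(\delta t)^{p-1},
\]
then $u\ge\delta t$ in $B_r$.
\end{lemma}

\begin{proof}
Let $J\ge1$ be an integer to be chosen. Put $l_j=2^{-j}t$, $w_j=(u-l_j)_-$ and $\delta=2^{-J-2}$. We may assume $\inf_{B_r}u<t/2$, and then $l_1\le Hr^{\gamma_0}$ by \eqref{eq:osc}. For $1\le j\le J+1$ we have $w_j\le l_j$ in $B_{4r}$ and $\tail(w_j;2r)\le c\,l_j^{p-1}r^{-sp}$. By \eqref{eq:freeze}, $w_j$ is $(l_{j+1},A)$-controlled in both $B\coloneqq B_{4r}$ and $B_{2r}$, with $A$ independent of $j$, $J$ and $\nu$. In particular,
\begin{equation}\label{eq:wj}
\Phi_{w_j}(2r)\le c\,r^nG_B(l_j).
\end{equation}
We estimate $Y\coloneqq|B_{2r}\cap\{u<l_{J+1}\}|/|B_{2r}|$ according to the phase that dominates at the level $l_J$.

\emph{Case 1: $a_B^-l_J^qr^{-q}\le l_J^pr^{-sp}$.} Take $j=J$ in \eqref{eq:wj}. In the last term of $\Phi_{w_J}(2r)$, keep only $x\in B_{2r}\cap\{u<l_{J+1}\}$ and $y\in B_r\cap\{u\ge t\}$. This gives $l_Jt^{p-1}\nu Y\le c\,l_J^p$, that is, $\nu Y\le c\,2^{-J(p-1)}$.

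\emph{Case 2: $a_B^-l_J^qr^{-q}>l_J^pr^{-sp}$.} Since $q\ge p$, the same inequality holds for all $l_j$ with $j\le J$. For these $j$, \eqref{eq:wj} gives $\int_{B_{2r}}|Dw_j|^q\,dx\le c\,l_j^qr^{n-q}$. Let $E_j=B_{2r}\cap\{l_{j+1}<u<l_j\}$. The function $\min\{w_j,l_{j+1}\}$ vanishes on a subset of $B_{2r}$ of measure at least $\nu|B_r|$. So the inequalities of Poincar\'e and H\"older yield
\[
\nu\,l_{j+1}Yr^n\le c\,r\int_{E_j}|Dw_j|\,dx\le c\,l_j\,r^{n/q}|E_j|^{1/q'} .
\]
The sets $E_1,\dots,E_J$ are disjoint, so one of them has measure at most $|B_{2r}|/J$. Hence $\nu Y\le cJ^{-1/q'}$.

In both cases $Y\le\nu_0$ once $J=J(\nu)$ is large. Lemma~\ref{lem:DG}(b) then gives $w_{J+1}\le l_{J+2}$ in $B_r$. Thus $u\ge l_{J+2}=\delta t$ there.
\end{proof}

\section{Proof of Theorems~\ref{thm:hol} and~\ref{thm:har}}\label{sec:5}

\subsection{Proof of Theorem~\ref{thm:hol}(i)}
The following estimate holds for all exponents \eqref{eq:spq} and all bounded coefficients.

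\begin{lemma}\label{lem:flux}
Let $u$ be a minimizer and $B_1\subset\Omega$. For every open set $W\subset B_{1/4}$,
\[
[u]_W^p+\int_Wa|Du|^q\,dx\le c\Big(1+\sup_\Omega a+\E_0(u;\Omega)\Big)\osc_Wu,\qquad c=c(n,s,p,q,\Lambda).
\]
\end{lemma}

\begin{proof}
Let the balls be centered at $0$ and let $h=\osc_Wu$. We may assume $0<h<1/4$. Put $T=\min\{(u-\inf_Wu)_+,h\}$, which differs from $u$ by a constant in $W$. For $\tau\in(\frac12,\frac34)$ we compare $u$ with
\[
v\coloneqq u-\min\{T,\eta_\tau\},\qquad\eta_\tau(x)\coloneqq\min\{(\tau-|x|)_+,h\}.
\]
Note that $v=u-T$ in $B_{\tau-h}\supset B_{1/4}$, and $v=u$ outside $B_\tau$.

At a.e.\ point of $U\cap B_{\tau-h}$, either $Dv=0$ and $DT=Du$, or $Dv=Du$ and $DT=0$. So $F(x,Dv)-F(x,Du)\le-\Lambda^{-1}|DT|^q$ there. In $U\cap B_\tau\setminus B_{\tau-h}$ we have $|Dv|\le2|Du|+1$.

For the nonlocal term, let $u(x)\ge u(y)$, so that $0\le\Delta T\le\Delta u$. Then $\Delta\min\{T,\eta_\tau\}$ is the sum of a number in $[0,\Delta T]$ and a number of modulus at most $|\Delta\eta_\tau|$. Hence $|\Delta v|\le|\Delta u|+|\Delta\eta_\tau|$. If $x,y\in B_{1/4}$, then $|\Delta v|^p=(\Delta u-\Delta T)^p\le|\Delta u|^p-|\Delta T|^p$.

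Let $\psi(x)=(1-|x|)_+$. Since $\eta_\tau(x)=\int_0^{\psi(x)}\mathbf 1_{(1-\tau,1-\tau+h)}(t)\,dt$, we have
\[
|\Delta\eta_\tau|\le|\Delta\psi|,\qquad\int_{1/2}^{3/4}|\Delta\eta_\tau|\,d\tau\le h|\Delta\psi| .
\]
The minimality of $u$ now gives
\[
[T]^p_{B_{1/4}}+\int_{B_{1/4}}a|DT|^q\,dx\le c\iint_{\mathcal C_\Omega}\big(|\Delta u|+|\Delta\psi|\big)^{p-1}|\Delta\eta_\tau|\,d\mu+c\int_{B_\tau\setminus B_{\tau-h}}a\big(|Du|^q+1\big)\,dx .
\]
The average of the right-hand side over $\tau\in(\frac12,\frac34)$ is at most
\[
ch\iint_{\mathcal C_\Omega}\big(|\Delta u|+|\Delta\psi|\big)^p\,d\mu+ch\int_{B_1}a\big(|Du|^q+1\big)\,dx .
\]
As $[\psi]_{\Rn}\le c$, the lemma follows.
\end{proof}

Now let $sp>n$, $d=\dist(\Omega',\partial\Omega)$ and $B_r\subset\Omega'$. If $r\le d/4$, we use \eqref{eq:mor} and Lemma~\ref{lem:flux}, rescaled to the concentric ball $B_d$, to get
\[
\Big(\osc_{B_r}u\Big)^p\le c\,r^{sp-n}[u]_{B_r}^p\le c\,r^{sp-n}\osc_{B_r}u .
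\]
Hence $\osc_{B_r}u\le c\,r^{\gamma_0}$. For $r>d/4$ the same bound follows directly from \eqref{eq:mor}.\qed

\subsection{Harnack's inequality}
We use the point selection argument of Krylov and Safonov, in the form given by DiBenedetto \cite{DiB}.

\begin{proof}[Proof of Theorem~\ref{thm:har}]
Let $x_0=0$ and $B_*=B_{16R}$. Condition \eqref{eq:osc} holds with $H=H(\data(\Omega'))$. This is trivial if $sp\le n$, and it is Theorem~\ref{thm:hol}(i) if $sp>n$. Since \eqref{eq:osc} is unchanged when $u$ is replaced by $\pm u+k$, we may assume $v=u\ge0$ in $B_*$. Put $\mathcal T=[R^{sp}\tail(u_-;0,16R)]^{1/(p-1)}$. As $u_-=0$ in $B_*$,
\begin{equation}\label{eq:T}
\rho^{sp}\tail(u_-;z,\rho)\le c\,\mathcal T^{p-1}\qquad\text{for }z\in B_{2R},\ \rho\le12R .
\end{equation}

\emph{Step 1: Propagation of lower bounds.} Define $\beta>0$ by $2^{-\beta}=\delta(2^{-n})$, with $\delta$ from Lemma~\ref{lem:exp}. Let $z\in B_{2R}$ and $r=3R\,2^{-i}$ with an integer $i\ge0$. We claim that
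\begin{equation}\label{eq:prop}
|B_r(z)\cap\{u\ge t\}|\ge\nu|B_r|\quad\Longrightarrow\quad2^{-i\beta}t\le c(\nu)\Big(\inf_{B_R}u+\mathcal T\Big).
\end{equation}
Put $t'=\delta(\nu)2^{-i\beta}t$. There is nothing to prove unless $t'$ exceeds a large multiple of $\mathcal T$. In that case \eqref{eq:T} allows us to apply Lemma~\ref{lem:exp}, first in $B_r(z)$ with density $\nu$ and then in $B_{2r}(z),\dots,B_{2^ir}(z)$ with density $2^{-n}$. We obtain $u\ge t'$ in $B_{3R}(z)\supset B_R$, which proves \eqref{eq:prop}.

\emph{Step 2: Choice of a ball.} The function $u^*(x)=\lim_{\rho\to0}\sup_{B_\rho(x)}u$ is upper semicontinuous, and $u\le u^*$ a.e. Let $z$ maximize $(2R-|x|)^\beta u^*(x)$ over $\overline{B_{2R}}$. We may assume that the maximum is positive. Put $M=u^*(z)$ and $d=2R-|z|$. Choose $r=3R\,2^{-i}\in(d/4,d/2]$ and let $B=B_r(z)$. Then
\[
u\le2^\beta M\ \text{ in }B,\qquad\sup_{B_R}u\le12^\beta\,2^{-i\beta}M .
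\]
If $M\le\mathcal T$, we are done. So let $M>\mathcal T$. By \eqref{eq:prop}, it suffices to show that
\begin{equation}\label{eq:dens}
|B\cap\{u\ge M/2\}|\ge\nu|B|\qquad\text{for some }\nu=\nu(\data(\Omega'))>0 .
\end{equation}
We may assume $\inf_Bu<M/2$, and then $M/2\le Hr^{\gamma_0}$ by \eqref{eq:osc}.

\emph{Step 3: Proof of \eqref{eq:dens}.} Let $k=2^{\beta+1}M$. By \eqref{eq:freeze} and \eqref{eq:T}, the function $w=(u-k)_-$ is $(M,c)$-controlled in $B$. Lemma~\ref{lem:DG}(a) gives $\Phi_w(r/2)\le c\,r^nG_B(M)$. Since $w\ge M$ in $B$, the last term of $\Phi_w(r/2)$ is at least $c^{-1}r^nM\tail((u-k)_+;z,r)$. It follows that
\[
M\tail(u_+;z,r)\le c\,G_B(M).
\]
Together with \eqref{eq:freeze}, this shows that $(u-M/2)_+$ is $(M/4,c)$-controlled in $B$. Let $\nu$ be the corresponding number $\nu_0$ of Lemma~\ref{lem:DG}. If \eqref{eq:dens} failed, we would have $u\le3M/4$ in $B_{r/2}(z)$. This contradicts $u^*(z)=M$.
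\end{proof}

\subsection{Proof of Theorem~\ref{thm:hol}(ii)}
The assertion follows from Theorem~\ref{thm:har} and the next lemma, whose idea is due to Kassmann \cite{K}.

\begin{lemma}\label{lem:HH}
Let $u\in\mathcal A(\Omega)$ be bounded in $\Omega'$ and have the Harnack property there with constant $c_0$. There are $\gamma>0$ and $c$, depending only on $n,s,p,c_0$, such that for concentric balls $B_r\subset B_R\subset\Omega'$ with $R\le1$,
\[
\osc_{B_r}u\le c\Big(\frac rR\Big)^\gamma Q,\qquad Q\coloneqq\|u\|_{L^\infty(B_R)}+\big[R^{sp}\tail(u;R)\big]^{\frac1{p-1}} .
\]
\end{lemma}

\begin{proof}
Let $r_j=16^{-j}R$ and $\ell_j=2Q\,16^{(j_0-j)\gamma}$, with $\gamma\le s$ and $j_0$ to be chosen. We construct nested intervals $[m_j,M_j]$ of length $\ell_j$ such that $m_j\le u\le M_j$ in $B_{r_j}$. For $j\le j_0$ take $M_j=-m_j=\ell_j/2$.

Suppose that the intervals are constructed up to some $j\ge j_0$. One of the functions $u-m_j$ and $M_j-u$, call it $v$, satisfies $\sup_{B_{r_{j+1}}}v\ge\ell_j/2$. We have $v_-\le\ell_i-\ell_j$ in $B_{r_i}$ for $i\le j$, and $v_-\le|u|+\ell_0$ everywhere. Hence
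\[
r_j^{sp}\tail(v_-;r_j)\le c\,\ell_j^{p-1}\Big(\sum_{i\ge1}16^{-isp}(16^{i\gamma}-1)^{p-1}+16^{-sj_0}\Big).
\]
The bracket tends to $0$ as $\gamma\to0$ and $j_0\to\infty$. So, for $\gamma$ small and $j_0$ large, \eqref{eq:har} gives $v\ge\ell_j/(4c_0)$ in $B_{r_{j+1}}$. If also $16^{-\gamma}\ge1-1/(4c_0)$, the next interval can be chosen.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:6}
The hypotheses of Theorem~\ref{thm:sharp} are strict inequalities. If $\alpha=0$, we may therefore replace it by a small positive number, and so we assume $\alpha>0$. In each example we choose an open set $U\subset\Omega$ and a number $\lambda\ge1$, and set
\[
a\coloneqq\lambda\,d^\alpha,\qquad d\coloneqq\dist(\cdot,\Rn\setminus U).
\]
This coefficient satisfies \eqref{eq:a}, and it is of class $C^{0,\alpha}$ if $\alpha\le1$. We write $\E_0(v)=\E_0(v;\Omega)$ and $x=(x',x_n)$. Balls in $\R^{n-1}$ are denoted by $B'$.

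For every $g\in\mathcal A(\Omega)$ there is a minimizer $u$ with $u=g$ outside $\Omega$. Indeed, a minimizing sequence $v_i$ is bounded in $W^{1,q}_\loc(U)$, and $v_i-g$ is bounded in $W^{s,p}(\Rn)$. A subsequence converges a.e.\ and weakly in $W^{1,q}_\loc(U)$, and $\E_0$ is lower semicontinuous along it. Truncation does not increase $\E_0$, so we may assume $\inf g\le u\le\sup g$.

\subsection{An unbounded minimizer}
Here thin tubes carry large exterior values into the interior of $\Omega$. Since \eqref{eq:B} fails, we have $q>p$ and can choose $b$ with
\begin{equation}\label{eq:b}
\frac{sp+\alpha}{q-p}<b<\frac{n-1-sp}p .
\end{equation}
Let $\lambda=1$, $r_j=8^{-j}$ for $j\ge1$, and
\[
\Omega=(-9,9)^n\setminus\{x_1\le0,\ x_n\le0\},\qquad U=\bigcup_{j\ge1}U_j,\qquad U_j=B'_{r_j}(3r_je_1)\times(-3,3).
\]
Fix $\psi\in C_0^\infty(B_2')$ and $\zeta\in C_0^\infty(-4,4)$ with values in $[0,1]$, such that $\psi=1$ on $B_1'$ and $\zeta=1$ on $[-3,3]$. Put
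\[
\eta_j(x)=\psi(x'/r_j-3e_1)\,\zeta(x_n),\qquad g(x)=\sum_{j\ge1}r_j^{-b}\,\psi(x'/r_j+3e_1)\,\zeta(x_n+4).
\]
The function $\eta_j$ is supported in $\Omega$, equals $1$ on $U_j$, and vanishes on the other tubes. The terms of $g$ have disjoint supports outside $\Omega$. From $[f]^p_{\Rn}\le c\,r^{-sp}(\|f\|_{L^p}^p+r^p\|Df\|_{L^p}^p)$ we get $[\eta_j]^p_{\Rn}\le c\,r_j^{n-1-sp}$. In the same way, \eqref{eq:b} gives $g\in W^{s,p}(\Rn)$. Let $u\ge0$ be a minimizer with exterior datum $g$.

Fix $j$. Write $r=r_j$, $M=r^{-b}$, $k=\ep M$ and $\phi=k\eta_j$, where $\ep\in(0,\frac12]$ will not depend on $j$. By the convexity of $|\cdot|^p$,
\[
Q(x,y)\coloneqq|\Delta u|^p+|\Delta\phi|^p-|\Delta\max\{u,\phi\}|^p-|\Delta\min\{u,\phi\}|^p\ge0 .
\]
Since $\max\{u,\phi\}$ is a competitor for $u$ and $D\phi=0$ in $U$, we have
\begin{equation}\label{eq:bar}
\E_0(\min\{u,\phi\})+\iint_{\mathcal C_\Omega}Q\,d\mu=\E_0(u)+\E_0(\phi)-\E_0(\max\{u,\phi\})\le\E_0(\phi)\le c\,k^pr^{n-1-sp}.
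\end{equation}

Let $P=B'_{r/2}(3re_1)$, and let $x\in P\times(-3,-2)$ satisfy $u(x)\le k/2$. For $y$ in the ball of radius $r$ centered at $(-3re_1,x_n)$ we have $u(y)=M$ and $\phi(y)=0$. Hence
\[
Q(x,y)=(M-u(x))^p+k^p-(M-k)^p-u(x)^p\ge c^{-1}kM^{p-1}.
\]
By \eqref{eq:bar}, the set of such $x$ has measure at most $c\,\ep^{p-1}|P|$. We fix $\ep$ so that this is at most $|P|/2$. Then, for at least half of the points $x'\in P$, the function $u(x',\cdot)$ exceeds $k/2$ on a subset of $(-3,-2)$ of positive length.

On the other hand, $a\ge(r/2)^\alpha$ in $P\times(-3+r,3-r)$. So \eqref{eq:bar} and \eqref{eq:b} give
\[
\frac1{|P|}\int_P\int_{-3+r}^{3-r}\big|\partial_n\min\{u/k,1\}\big|^q\,dx_n\,dx'\le c\,k^{p-q}r^{-sp-\alpha}=c\,\ep^{p-q}\,r^{b(q-p)-sp-\alpha}\to0
\]
as $j\to\infty$. Since $r\le\frac18$, the set $\{u>k/2\}$ has measure at least $\frac38|P|$ already in $P\times(-3+r,-2)$. For large $j$, there is therefore a set of $x'\in P$ of positive measure such that $u(x',\cdot)\ge k/4$ a.e.\ in $(-2,2)$. Since $k=\ep r_j^{-b}\to\infty$, the function $u$ is unbounded near $x_0=e_n\in\Omega$. As $u\ge0$, inequality \eqref{eq:har} fails as well. This proves (i).

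\subsection{A discontinuous minimizer}
Let $sp<n$ and $q>sp+\alpha$. We show that $u$ can be almost constant, with different values, on two cones with a common vertex. For $\theta\in(0,\frac1{12})$ let
\[
\Omega=B'_{2\theta}\times(-2,2),\qquad U=U_+\cup U_-,\qquad U_\pm=\{x:|x'|<\pm\theta x_n<\theta\},
\]
and $g(x)=\min\{1,2(x_n)_+/|x|\}$. Then $g=1$ on $U_+$, $g=0$ on $U_-$, and $|\Delta g|\le c\min\{1,|x-y|/|x|\}$. Hence
\begin{equation}\label{eq:g}
\int_{\Rn}\frac{|\Delta g|^p}{|x-y|^{n+sp}}\,dy\le c|x|^{-sp}.
\end{equation}
In particular $g\in\mathcal A(\Omega)$. Let $0\le u\le1$ be a minimizer with exterior datum $g$.

\emph{Step 1: Choice of $\theta$.} By \eqref{eq:g}, with $c$ independent of $\theta$ and $\lambda$,
\[
\E_0(u)\le\E_0(g)\le c\,\theta^{n-1-sp}\int_{B_2'\times(-2,2)}\big(|y'|^2+\theta^{-2}y_n^2\big)^{-sp/2}\,dy .
\]
Since $sp<n$, the integral tends to $0$ with $\theta$ by dominated convergence. For $x\in U_+$ with $x_n>\frac12$, the ball of radius $\theta$ centered at $(4\theta e_1,x_n)$ lies outside $\Omega$, and $g=1$ on it. So $u\le\frac23$ on $U_+$ would imply $\E_0(u)\ge c^{-1}\theta^{n-1-sp}$. The same reasoning applies to $U_-$. We can thus fix $\theta$ so that, for every $\lambda$,
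\begin{equation}\label{eq:sep}
\sup_{U_+}u>\tfrac23,\qquad\inf_{U_-}u<\tfrac13 .
\end{equation}
From now on, constants may depend on $\theta$ but not on $\lambda$.

\emph{Step 2: Choice of $\lambda$.} We show that $\osc_{U_\pm}u\le\frac19$ for large $\lambda$. Fix $\beta$ with
\[
\max\{0,n+\alpha-q\}<\beta<n-sp .
\]
Let $m$ be a median of $u$ on a fixed ball whose double lies in $U_+$. Put
\[
k_j=m-\frac{1-2^{-j}}{18},\qquad Y_j=\int_{U_+\cap\{u<k_j\}}d^\alpha|Du|^q\,dx .
\]
Then $Y_0\le\E_0(g)/\lambda\le c/\lambda$. We apply Lemma~\ref{lem:chain}(b) to $(k_j-u)_+$, which has median $0$. It shows that $U_+\cap\{u<k_{j+1}\}$ is covered, up to a null set, by balls $B_{r_i}(x_i)$ with $\sum_ir_i^\beta\le c\,2^{jq}Y_j$.

Let $\eta_i$ be a cut-off function for $B_{r_i}(x_i)\subset B_{2r_i}(x_i)$. Let $\chi=\zeta g$, where $\zeta\in C_0^\infty(\Omega)$ is fixed, $0\le\zeta\le1$ and $\zeta=1$ on $U$. Then $\chi$ also satisfies \eqref{eq:g}, and $|\Delta(\chi\eta_i)|\le|\Delta\eta_i|+\eta_i(x)|\Delta\chi|$. Therefore
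\[
[\chi\eta_i]^p_{\Rn}\le c\,r_i^{n-sp}+c\int_{B_{2r_i}(x_i)}|x|^{-sp}\,dx\le c\,r_i^{n-sp}.
\]
For $\phi=\sup_i\chi\eta_i$ we have $|\Delta\phi|^p\le\sum_i|\Delta(\chi\eta_i)|^p$. Hence $[\phi]^p_{\Rn}\le c\,(2^{jq}Y_j)^{(n-sp)/\beta}$.

If $k_{j+1}\le0$, then $Y_{j+1}=0$. Otherwise let $v=\max\{u,k_{j+1}\phi\}$. Then $v=\max\{u,k_{j+1}\}$ a.e.\ in $U_+$, while $v=u$ in $U_-$ and outside $\Omega$. Moreover $|\Delta v|^p\le|\Delta u|^p+|\Delta\phi|^p$. So $v$ is a competitor, and minimality gives
\[
\lambda Y_{j+1}\le[\phi]^p_{\Rn}\le c\,(2^{jq}Y_j)^{(n-sp)/\beta}.
\]
The exponent exceeds $1$, so $Y_j\to0$ for large $\lambda$ by Lemma~\ref{lem:it}. Hence $(m-\frac1{18}-u)_+$ is constant in $U_+$, and by the choice of $m$ it vanishes. The same argument for $1-u$ gives $u\le m+\frac1{18}$ in $U_+$. With $\chi$ reflected, it applies to $U_-$.

By \eqref{eq:sep}, we have $u\ge\frac59$ on $U_+$ and $u\le\frac49$ on $U_-$. So $u$ is essentially discontinuous at $x_0=0$. By Lemma~\ref{lem:HH}, it has the Harnack property in no neighborhood of $0$. This proves (ii).

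\subsection{The case $sp\ge n$}
Now the failure of \eqref{eq:H} is equivalent to
\[
\gamma_1\coloneqq\frac{q-n-\alpha}{q-1}>\gamma_0 .
\]
In particular $q>n+\alpha$. Put $\gamma=\min\{\gamma_1,s\}$. Then $\gamma>\gamma_0$ and $sp-\gamma(p-1)\ge s$.

We use parameters $\theta\in(0,1)$ small, $\lambda$ large and $t_1$ small, chosen in this order. Unless stated otherwise, constants may depend on $\theta$ but not on $\lambda$, $t_1$ or $j$. For $j\ge1$ let
\[
\ep_j=t_{j+1}=\exp\big(-t_j^{-p-1}\big),\qquad Z=\{0\}\cup\bigcup_{j\ge1}[t_j-\ep_j,t_j+\ep_j].
\]
We take $t_1\le\min\{\theta/100,1/\lambda\}$ so small that $\sqrt{\ep_j}\le\theta t_j/12$ for all $j$. Let
\[
\Omega=B_1(0),\qquad U=\{x\in\Omega:\theta|x'|<\dist(x_n,Z)\},\qquad z_j^\pm=(t_j\pm\ep_j)e_n .
\]
The components of $U$ are an upper cone $V_0$ with vertex $z_1^+$, a lower cone $V_\infty$ with vertex $0$, and double cones $V_j\subset B_{1/8}$, $j\ge1$, with vertices $z_{j+1}^+$ and $z_j^-$. Each component is convex and contains a ball of radius comparable to its diameter.

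Let $\Theta(t)=\max\{-1,\min\{t,1\}\}$ and $g(x)=\Theta(4x_n/\theta)$. Then $g=\operatorname{sign}x_n$ in $U\setminus B_{1/2}$. Let $u$ be a minimizer with exterior datum $g$ and $|u|\le1$. We have $\E_0(u)\le\E_0(g)\le c\lambda$. So Lemma~\ref{lem:flux} gives
\begin{equation}\label{eq:fl}
[u]^p_W+\lambda\int_Wd^\alpha|Du|^q\,dx\le c\lambda\osc_Wu\qquad\text{for open }W\subset B_{1/4}.
\end{equation}
We will show that $u$ varies much more across the gap $[z_j^-,z_j^+]$ than on either side of it.

\emph{Step 1: The components.} Let $V$ be a component, $x\in\overline V$ and $W=V\cap B_r(x)$. The set $W$ is convex, contains a ball of radius comparable to its diameter, and satisfies $d_W\le d$. Lemma~\ref{lem:chain}(a) gives
\begin{equation}\label{eq:wm}
\Big(\osc_Wu\Big)^q\le c\,r^{q-n-\alpha}\int_Wd^\alpha|Du|^q\,dx .
\end{equation}
So $u|_V$ extends continuously to $\overline V$, and we write $u(z)$ for its value at a vertex $z$. If $B_r(x)\subset B_{1/4}$, then \eqref{eq:fl} and \eqref{eq:wm} give $\osc_Wu\le c\,r^{\gamma_1}$. Since $|u|\le1$, we obtain
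\begin{equation}\label{eq:vert}
|u(x)-u(z)|\le c|x-z|^\gamma\qquad\text{for }x\in V\text{ and each vertex }z\text{ of }V .
\end{equation}

\emph{Step 2: The whole set $U$.} Let $(z^+,z^-)$ be one of the pairs $(z_j^+,z_j^-)$ and $(z_{j+1}^+,0)$, so that $|z^+-z^-|\le2\ep_j$. For each dyadic $r\in[\ep_j,\sqrt{\ep_j}]$, the ball $B_{r/4}(z^\pm\pm re_n)$ lies in the component with vertex $z^\pm$. The products of these two balls are disjoint for different $r$. Each product has $\mu$-measure at least $r^{n-sp}/c\ge1/c$. By \eqref{eq:vert},
\[
|\log\ep_j|\,\Big(|u(z^+)-u(z^-)|-c\,\ep_j^{\gamma/2}\Big)_+^p\le c\,\E_0(u)\le c\lambda .
\]
Since $|\log\ep_j|\ge\lambda t_j^{-p}$, we get $|u(z^+)-u(z^-)|\le c\,t_j$ for both pairs. Together with \eqref{eq:vert} in $V_j$, this gives $|u(z_j^+)-u(0)|\le c\,t_j^\gamma$. We have $|x|\ge t_j$ in $V_{j-1}$, so \eqref{eq:vert} yields
\begin{equation}\label{eq:zero}
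|u(x)-u(0)|\le c|x|^\gamma\qquad(x\in U).
\end{equation}

From now on we fix $j$ and write $z=t_je_n$ and $\ep=\ep_j$. Let $I$ be the closed interval with endpoints $u(z_j^\pm)$, and let $M_j$ be its length. Then
\begin{equation}\label{eq:onU}
\dist(u(x),I)\le c_1|x-z|^\gamma\qquad(x\in U).
\end{equation}
In $V_{j-1}\cup V_j$ this follows from \eqref{eq:vert}, because $|x-z|\ge\ep$ there. In the other components $|x-z|\ge t_j/2$, and it follows from \eqref{eq:zero}.

\emph{Step 3: The complement of $U$, and the choice of $\theta$.} We claim that
\begin{equation}\label{eq:all}
\dist(u,I)\le c_2r^\gamma\quad\text{a.e.\ in }B_r(z),\text{ for all }r\ge\ep .
\end{equation}

Let $\ep/\theta\le r\le\frac12$. Then $Z\cap(t_j-2r,t_j+2r)$ is covered by two intervals of length $2\theta r$. Indeed, if $r\le t_j/4$, only the $j$-th interval of $Z$ occurs. Otherwise, the smallest index $i$ that occurs has $t_i\le12r$, and hence $\ep_i\le\theta r$. The point $0$ and all later intervals lie in $[0,2\ep_i]$. Every $x\in B_r(z)\setminus U$ satisfies $\dist(x_n,Z)\le\theta r$. Therefore
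\begin{equation}\label{eq:thin}
|B_r(z)\setminus U|\le c(n)\,\theta\,|B_r| .
\end{equation}

Let
\[
S\coloneqq\sup_{\rho\ge\ep/\theta}\rho^{-\gamma}\sup_{B_\rho(z)}(u-\max I)_+<\infty,
\]
and suppose $S>0$. By \eqref{eq:onU}, the function $w=(u-\max I-c_1r^\gamma)_+$ vanishes in $U\cap B_r(z)$, so $aw^q=0$ in $B_r(z)$. Moreover, $w\le Sr^\gamma$ in $B_r(z)$ and $\tail(w;z,r)\le c(n,s)(Sr^\gamma)^{p-1}r^{-sp}$. Thus $w$ is $(Sr^\gamma/4,A)$-controlled in $B_r(z)$, with $A=A(n,s,p)$. We fix $\theta$ so that $c(n)\theta\le\nu_0$, with $\nu_0$ from Lemma~\ref{lem:DG}. By \eqref{eq:thin}, we get $w\le Sr^\gamma/4$ in $B_{r/2}(z)$.

Consequently, the radii $\rho\le\frac14$ contribute at most $2c_1+S/2$ to the supremum defining $S$. The larger radii contribute at most $8$. Hence $S\le\max\{8,4c_1\}$. The same argument applies to $(\min I-u)_+$, and \eqref{eq:all} follows.

\emph{Step 4: A lower bound for the energy.} Near $e_n$, the sets $V_0$ and $\Omega$ coincide and $g=1$. Since $sp\ge1$, we have $\mu((B\cap\Omega)\times(B\setminus\Omega))=\infty$ for every ball $B$ centered at $e_n$. As $\E_0(u)<\infty$, the limit of $u|_{V_0}$ at $e_n$ must be $1$. Likewise, the limit of $u|_{V_\infty}$ at $-e_n$ is $-1$. For small $t_1$ we have $|u(z_1^+)-u(0)|\le c\,t_1^\gamma\le1$. So $\osc_{V_0}u+\osc_{V_\infty}u\ge1$, and \eqref{eq:wm} gives
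\begin{equation}\label{eq:low}
\lambda\le c\,\E_0(u).
\end{equation}

\emph{Step 5: A lower bound for $M_j$, and the choice of $\lambda$.} Fix $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Put
\[
\chi(x)=\zeta(x)\,\Theta\Big(\frac{x_n-t_j}{\ep+\theta|x'|}\Big)+(1-\zeta(x))\,g(x),\qquad\varrho(x)=\ep+|x-z| .
\]
In $U$ we have $|x_n-t_j|>\ep+\theta|x'|$. So $\chi=\operatorname{sign}(x_n-t_j)$ is locally constant there. Also $|D\chi|\le c/\min\{1,\varrho\}$. For $x\in\Omega$ this gives $|\Delta\chi|\le c\min\{1,|x-y|/\varrho(x)\}$, and thus
\begin{equation}\label{eq:chi}
\int_{\Rn}\frac{|\Delta\chi|^p}{|x-y|^{n+sp}}\,dy\le c\,\varrho(x)^{-sp}.
\end{equation}
The functions $u+t(\chi-u)$, $0<t<1$, are competitors, and their local energy is $(1-t)^q\int_\Omega a|Du|^q\,dx$. We differentiate their energy at $t=0$ and use $q\ge p$. This gives
\begin{equation}\label{eq:EL}
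\E_0(u)\le\iint_{\mathcal C_\Omega}|\Delta u|^{p-1}|\Delta\chi|\,d\mu\le2\sum_r\iint_{A_r\times\Rn}|\Delta u|^{p-1}|\Delta\chi|\,d\mu .
\end{equation}
Here $A_r=\{x\in\Omega:r\le\varrho(x)<2r\}$, and $r$ runs over the numbers $2^i\ep\le2$ with $i\ge0$. Put
\[
X_r\coloneqq(M_j+r^\gamma)^{p-1}r^{n-sp}=\big(M_jr^{-\gamma_0}+r^{\gamma-\gamma_0}\big)^{p-1}.
\]

For $x\in A_r$ and $y\notin B_{4r}(z)$, \eqref{eq:all} gives $|\Delta u|\le M_j+c|y-z|^\gamma$. These pairs contribute at most $cX_r$ to \eqref{eq:EL}. For the remaining pairs we have
\[
\iint_{A_r\times B_{4r}(z)}|\Delta u|^p\,d\mu\le c\lambda(M_j+r^\gamma).
\]
This follows from \eqref{eq:fl} and \eqref{eq:all} if $r\le\frac1{32}$, and from $\E_0(u)\le c\lambda$ otherwise. By H\"older's inequality and \eqref{eq:chi}, these pairs contribute at most $c\lambda^{1/p'}X_r^{1/p}$. With \eqref{eq:low} we arrive at
\begin{equation}\label{eq:sum}
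\lambda^{1/p}\le c\sum_r\big(X_r^{1/p}+X_r\big).
\end{equation}

Suppose that $\beta>\gamma_0$ and that $M_j\le\ep_j^\beta$ for infinitely many $j$. For these $j$ we have $M_jr^{-\gamma_0}\le\ep_j^{\beta-\gamma_0}$, and the sum has at most $c|\log\ep_j|$ terms. The powers of $r^{\gamma-\gamma_0}$ form bounded geometric sums. Letting $j\to\infty$ in \eqref{eq:sum}, we find $\lambda^{1/p}\le c$ with $c$ independent of $\beta$. We fix $\lambda$ so large that this is false, and then we fix $t_1$. It follows that
\begin{equation}\label{eq:M}
\osc_{B_{2\ep_j}(t_je_n)}u\ge M_j>\ep_j^\beta\qquad\text{for every }\beta>\gamma_0\text{ and all }j\ge j(\beta).
\end{equation}

\emph{Step 6: Conclusion.} By \eqref{eq:M}, $u$ is not H\"older continuous near $x_0=0$ with any exponent larger than $\gamma_0$. Let $R=2\ep_j$ and $v=u-\min I+c_2(16R)^\gamma$. By \eqref{eq:all}, we have $v\ge0$ in $B_{16R}(z)$ and $v_-(y)\le c_2|y-z|^\gamma$ elsewhere. Both vertices $z_j^\pm$ lie in $B_R(z)$. Hence
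\[
\sup_{B_R(z)}v\ge M_j,\qquad\inf_{B_R(z)}v+\big[R^{sp}\tail(v_-;z,16R)\big]^{\frac1{p-1}}\le c\,\ep_j^\gamma .
\]
Taking $\beta\in(\gamma_0,\gamma)$ in \eqref{eq:M}, we see that $M_j/\ep_j^\gamma\to\infty$. So \eqref{eq:har} cannot hold with a fixed constant in any neighborhood of $0$. This proves (iii) and completes the proof of Theorem~\ref{thm:sharp}.\qed

\end{document}
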